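\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\cc}{{}^{\frown}}

\begin{document}

\title[Productively Baire spaces]{Productively Baire spaces and the open-open game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Baire spaces, products, open-open game, $\mathrm I$-favorable
spaces, Kuratowski--Ulam theorem, inverse systems}

\subjclass[2020]{Primary 54E52; Secondary 54B10, 54B35, 91A44}

\begin{abstract}
We characterize the spaces whose product with every Baire space is
Baire, both by a game and by inverse systems. It follows that this
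class is closed under arbitrary products, and that a metrizable space
belongs to it if and only if it has a rich family of Baire subspaces.
The same method shows that a Baire space is universally
Kuratowski--Ulam if and only if it is $\mathrm I$-favorable. This
answers a question of Kucharski and Plewik.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are non-empty, and no separation axioms are assumed unless
they are mentioned. Bases and $\pi$-bases consist of non-empty sets,
and the $\pi$-weight $\pi w(Y)$ is taken to be infinite. We work in
ZFC.

In round $n=0,1,\dots$ of the open-open game of P.~Daniels, K.~Kunen
and H.~Zhou \cite{dkz}, Player I names a non-empty open set
$A_n\subset Y$ and Player II answers with a non-empty open set
$B_n\subset A_n$. The space $Y$ is {\em $\mathrm I$-favorable} if
Player I has a strategy which makes $\bigcup_nB_n$ dense. V.~Valov
\cite{v1}, \cite{v2} described these spaces by inverse systems and by
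extension of open sets. A.~Kucharski and S.~Plewik \cite{kp} showed
that the Kuratowski--Ulam theorem holds in $X\times Y$ for every $X$
whenever $Y$ is $\mathrm I$-favorable, and asked whether some compact
space has this property without being $\mathrm I$-favorable.
P.~Kalemba and A.~Kucharski \cite{kk} excluded the spaces on which
Player II has a winning strategy. This left the question open, because
the game need not be determined.

The Kuratowski--Ulam property is one of the tools for an older problem.
A space $Y$ is {\em productively Baire} if $X\times Y$ is Baire for
every Baire space $X$. J.~Oxtoby \cite{o1}, under the continuum
hypothesis, and P.~Cohen \cite{c} and W.~Fleissner and K.~Kunen
\cite{fk}, in ZFC, found Baire spaces which are not productively Baire.
Many sufficient conditions are known. They cover Baire spaces with a
countable $\pi$-base \cite{o1}, pseudocomplete and weakly
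$\alpha$-favorable spaces \cite{al}, \cite{w}, universally
Kuratowski--Ulam Baire spaces \cite{fnr}, \cite{z}, hereditarily Baire
metrizable spaces \cite{m}, and $W$-spaces with a rich family of Baire
subspaces \cite{lm}. Further conditions, in terms of games, are given
in \cite{lz} and \cite{aba}. As far as we know, no condition on $Y$
alone has been shown to be both necessary and sufficient.

We solve both problems by one construction. Our main result is:

\begin{thm}\label{main}
The following properties of a space $Y$ are equivalent:
\begin{itemize}
\item[(i)] $Y$ is productively Baire;
\item[(ii)] $X\times Y$ is Baire for every metrizable Baire space $X$
of weight at most $2^{\pi w(Y)}$;
\item[(iii)] Player I has a winning strategy in the recurrence game on
every non-empty open subspace of $Y$;
\item[(iv)] For some (equivalently, every) $\pi$-base $\B$ of $Y$, the
space $Y_\PP$ is Baire for club many countable families
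$\PP\subset\B$.
\end{itemize}
\end{thm}

The {\em recurrence game} has the same moves as the open-open game,
but Player I wins it if {\em some point belongs to $B_n$ for infinitely
many $n$}. By $Y_\PP$ we denote the set $Y$ with the topology generated
by $\PP$. A {\em club} on a set $S$ is a family $\C$ of countable
subsets of $S$ such that:
\begin{itemize}
\item[(1)] Every countable subset of $S$ lies in a member of $\C$;
\item[(2)] $\C$ is closed under unions of increasing sequences.
\end{itemize}
A property holds for {\em club many} sets if all members of some club
have it.

Condition (iii) unites two classical reasons for being productively
Baire. On a weakly $\alpha$-favorable space Player I can make the sets
$B_n$ decrease and have a common point. On an $\mathrm I$-favorable
Baire space he can make every union $\bigcup_{n\geq k}B_n$ dense. The
examples of \cite{fk} are built from stationary sets, and condition
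(iv) shows that a stationary set is responsible for every example.
Without the bound on the weight, the equivalence of (i) and (ii) is
due to M.~Krom \cite{kr}.

For $E\subset X\times Y$ and $x\in X$ put $E_x=\{y:(x,y)\in E\}$. The
space $Y$ is {\em universally Kuratowski--Ulam} (uK-U) \cite{fnr} if,
for every $X$ and every meager $E\subset X\times Y$, the section $E_x$
is meager for comeager many $x$. It is {\em uK-U$^*$}, see \cite{kp},
if the same holds with ``nowhere dense'' in place of ``meager'' for
$E$ and $E_x$.

\begin{thm}\label{ku}
The following properties of a space $Y$ are equivalent:
\begin{itemize}
\item[(i)] $Y$ is $\mathrm I$-favorable;
\item[(ii)] $Y$ is uK-U$^*$;
\item[(iii)] If $X$ is completely metrizable of weight at most
$2^{\pi w(Y)}$ and $E\subset X\times Y$ is nowhere dense, then $E_x$ is
nowhere dense for comeager many $x\in X$.
\end{itemize}
If $Y$ is Baire, they are also equivalent to $Y$ being uK-U.
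\end{thm}

The implication (i)$\Rightarrow$(ii) is \cite[Theorem 8]{kp}. The
converse shows that every compact uK-U space is $\mathrm I$-favorable,
so the question of Kucharski and Plewik has a negative answer. Together
with \cite{v1}, \cite{v2}, it identifies the Tychonoff uK-U$^*$ spaces
with the skeletally generated ones.

Finite products of productively Baire spaces are obviously
productively Baire. For infinite products there is no formal argument,
since a product can fail to be Baire although all its finite
subproducts are Baire \cite{fk}. The next corollary contains the
product theorems of \cite{o1}, \cite{w} and \cite{cp} for spaces with a
countable $\pi$-base, weakly $\alpha$-favorable spaces and hereditarily
Baire metrizable spaces, as far as the Baire property of the Tychonoff
product is concerned.

\begin{cor}\label{prod}
Every product of productively Baire spaces is productively Baire. This
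remains true if the product has the topology generated by the open
boxes with countable support. In particular, it is true for countable
box products.
\end{cor}

Let us call an inverse system $S=\{Y_\alpha,p^\beta_\alpha,A\}$ of
separable metrizable spaces a {\em $\sigma$-spectrum} if every
increasing sequence $(\alpha_n)$ in the directed set $A$ has a supremum
$\beta$, and the natural map $Y_\beta\to\varprojlim Y_{\alpha_n}$ is an
embedding. As in \cite{v1}, $Y$ is an {\em almost limit} of $S$ if it
is embedded in $\varprojlim S$ so that $p_\alpha(Y)=Y_\alpha$ for all
limit projections $p_\alpha$. The $\mathrm I$-favorable Tychonoff
spaces are the almost limits of $\sigma$-spectra with skeletal bonding
maps \cite{v2}. For productively Baire spaces the requirement on the
maps is replaced by one on the spaces.

\begin{cor}\label{spec}
The following properties of a Tychonoff space $Y$ are equivalent:
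\begin{itemize}
\item[(i)] $Y$ is productively Baire;
\item[(ii)] Whenever $Y$ is embedded in a cube $\I^\Gamma$, its
projection $\pi_C(Y)\subset\I^C$ is Baire for club many countable
$C\subset\Gamma$;
\item[(iii)] $Y$ is an almost limit of a $\sigma$-spectrum of Baire
spaces.
\end{itemize}
\end{cor}

A family $\F$ of closed separable subspaces of $Y$ is {\em rich} if
every countable subset of $Y$ lies in a member of $\F$, and
$\overline{\bigcup_nF_n}\in\F$ for every increasing sequence $(F_n)$ in
$\F$. The ``if'' part of our last corollary was proved by P.~Lin and
W.~Moors \cite{lm}.

\begin{cor}\label{metr}
A metrizable space is productively Baire if and only if it has a rich
family of Baire subspaces.
\end{cor}

The spaces $X$ with which we test $Y$ usually have large cellularity.
This suggests the following.

\smallskip\noindent
{\bf Question.} Which spaces have a Baire product with every ccc Baire
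space?

\section{Strategies in the open-open game}

In this section we relate strategies of Player I to Baire category in
products. A {\em strategy} is a function $\sigma$ which assigns a
non-empty open subset of $Y$ to every finite sequence of such sets. A
{\em $\sigma$-play} is a sequence $(B_n)$ of non-empty open sets with
$B_n\subset\sigma(B_0,\dots,B_{n-1})$ for all $n$. Shrinking the values
of $\sigma$ creates no new plays, so a winning strategy in either game
can be assumed to take values in a given $\pi$-base.

The first lemma is essentially the argument of \cite[Theorem 7]{kp}.

\begin{lem}\label{refine}
Let $\sigma$ be a strategy on $Y$, let $X$ be a space, and let
$G_0,G_1,\dots$ be open dense subsets of $X\times Y$. Then for comeager
many $x\in X$ there is a $\sigma$-play $(B_n)$ such that
$\{x\}\times B_n\subset G_n$ for all $n$.
\end{lem}

\begin{proof}
We construct disjoint families $\mathcal U_n$ of non-empty open subsets
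of $X$, each with dense union. To each $U\in\mathcal U_n$ we attach a
partial $\sigma$-play $(B_0,\dots,B_{n-1})$ with
$U\times B_j\subset G_j$ for $j<n$. Start with $\mathcal U_0=\{X\}$.

Let $U\in\mathcal U_n$ and $A=\sigma(B_0,\dots,B_{n-1})$. Consider the
non-empty open sets $U'\subset U$ such that $U'\times B\subset G_n$ for
some non-empty open $B\subset A$. Since $G_n$ is open and dense, they
form a $\pi$-base for $U$. Take a maximal disjoint family of them, and
attach to each of its members the play $(B_0,\dots,B_{n-1},B)$ with a
corresponding $B$. Let $\mathcal U_{n+1}$ be the union of these
families over all $U\in\mathcal U_n$.

A point of the comeager set $\bigcap_n\bigcup\mathcal U_n$ lies in
exactly one member of each $\mathcal U_n$. The partial plays attached
to these members extend one another, and their union is the required
play.
\end{proof}

To reverse this lemma we need a space whose comeager subsets produce
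strategies. It is obtained from a tree version of Hechler forcing, in
which the cofinite subsets of $\omega$ are replaced by the dense
hereditary subfamilies of a $\pi$-base. The passage to a metrizable
space of decreasing sequences follows Krom \cite{kr}.

Fix a $\pi$-base $\B$ for $Y$. We say that a family
$\mathcal D\subset\B$ is {\em large} if it is a $\pi$-base for $Y$ and
is {\em hereditary}, i.e., $C\in\mathcal D$ whenever $C\in\B$ and
$C\subset B\in\mathcal D$. Let $\B^{<\omega}$ be the set of finite
sequences of members of $\B$. We write $|s|$ for the length of $s$,
$s|n$ for its restriction to the first $n$ terms, and $\cc$ for
concatenation.

A {\em condition} is a pair $p=(s,\varphi)$, where $s\in\B^{<\omega}$
is the {\em stem} of $p$ and $\varphi$ assigns a large family
$\varphi(u)$ to each $u\in\B^{<\omega}$. A sequence $t\in\B^{<\omega}$
is {\em admissible} for $p$ if it extends $s$ and
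$t(n)\in\varphi(t|n)$ whenever $|s|\leq n<|t|$. We write
$(t,\psi)<(s,\varphi)$ if:
\begin{itemize}
\item[(3)] $t$ is admissible for $(s,\varphi)$ and $|t|>|s|$;
\item[(4)] $\psi(u)\subset\varphi(u)$ for all $u\in\B^{<\omega}$.
\end{itemize}
This relation is transitive. It has no minimal elements, because
$(s\cc B,\varphi)<(s,\varphi)$ for every $B\in\varphi(s)$.

Give the set $\mathbb P$ of all conditions the discrete topology, and
let
$$Z=Z(\B)=\{(p_0,p_1,\dots)\in\mathbb P^\omega:p_0>p_1>\dots\}.$$
This set is closed in $\mathbb P^\omega$. So $Z$ is completely
metrizable, and its weight is at most $2^{|\B|+\omega}$. For a
non-empty finite decreasing sequence $\varrho$ of conditions, let
$[\varrho]$ be the set of all $z\in Z$ extending $\varrho$. These sets
are non-empty and form a base for $Z$.

The stems of the terms of a point $z\in Z$ are initial segments of one
infinite sequence of members of $\B$. We denote it by
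$$C_0(z),\ C_1(z),\ C_2(z),\ \dots$$
Each $C_n(z)$ depends only on the first $n+2$ terms of $z$.

\begin{lem}\label{dense}
For every $k\geq0$ the set
$$H_k=\{(z,y)\in Z\times Y:y\in C_n(z)\mbox{ for some }n\geq k\}$$
is open and dense in $Z\times Y$.
\end{lem}

\begin{proof}
The set is open because the functions $C_n$ are locally constant.
Consider $[\varrho]\times V$, where $V\subset Y$ is non-empty and open.
After extending $\varrho$, we may assume that its last term
$(s,\varphi)$ satisfies $|s|\geq k$. Choose $B\in\varphi(s)$ with
$B\subset V$, and let $\varrho'$ be $\varrho$ followed by
$(s\cc B,\varphi)$. Then $C_{|s|}(z)=B$ for all $z\in[\varrho']$, so
$[\varrho']\times B\subset H_k\cap([\varrho]\times V)$.
\end{proof}

The next lemma is the key step. Its proof adapts the rank analysis of
Hechler forcing due to J.~Baumgartner and P.~Dordal \cite{bd}.

\begin{lem}\label{rank}
Let $p=(s,\varphi)$ be a condition, and let $D$ be a set of conditions
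smaller than $p$. Suppose that for every $q<p$ there is $r\in D$ with
$r<q$. Then Player I can play, choosing after each answer $B_i$ a set
$C_i\in\B$ with $C_i\subset B_i$, so that after some finite number
$l\geq1$ of rounds $s\cc(C_0,\dots,C_{l-1})$ is the stem of a member of
$D$.
\end{lem}

\begin{proof}
Let $R_0$ be the set of stems of members of $D$. For an ordinal
$\alpha>0$, let $R_\alpha$ consist of all $t\in\B^{<\omega}$ for which
there is $A\in\B$ with the following property:
\begin{itemize}
\item[(5)] Every non-empty open $B\subset A$ contains a set $C\in\B$
such that $t\cc C\in\bigcup_{\beta<\alpha}R_\beta$.
\end{itemize}
Let $R$ be the union of all $R_\alpha$. The {\em rank} of $t\in R$ is
the least $\alpha$ with $t\in R_\alpha$.

\smallskip\noindent
{\em Claim $1$. If $t\notin R$, then the family
$$\chi(t)=\{B\in\varphi(t):t\cc C\notin R\mbox{ for all }C\in\B
\mbox{ with }C\subset B\}$$
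is large.}
\smallskip

This family is clearly hereditary. Let $V\subset Y$ be non-empty and
open, and choose $A\in\varphi(t)$ with $A\subset V$. Take $\alpha>0$
greater than the ranks of all members of $R$. Since $t\notin R_\alpha$,
property (5) fails for $A$. Thus some non-empty open $B\subset A$
contains no $C\in\B$ with $t\cc C\in R$. Any member of $\B$ contained
in $B$ belongs to $\varphi(t)$, because $\varphi(t)$ is hereditary, and
hence it belongs to $\chi(t)$. So $\chi(t)$ is a $\pi$-base.

\smallskip\noindent
{\em Claim $2$. $s\in R$.}
\smallskip

Put $\chi(t)=\varphi(t)$ for $t\in R$. By Claim 1, $(s,\chi)$ is a
condition. Suppose $s\notin R$. If $t\notin R$ and $B\in\chi(t)$, then
$t\cc B\notin R$. So, by induction on the length, no sequence
admissible for $(s,\chi)$ belongs to $R$. Take $B\in\chi(s)$ and put
$q=(s\cc B,\chi)$. Then $q<p$, so there is $r\in D$ with $r<q$. The
stem of $r$ is admissible for $(s,\chi)$ and belongs to $R_0$, a
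contradiction.

\smallskip
Now Player I starts with $t=s$. The rank of $s$ is positive, because
the stems of members of $D$ are longer than $s$. As long as the current
sequence $t$ has rank $\alpha>0$, he plays a set $A$ satisfying (5).
Given the answer $B$, he chooses $C\subset B$ as in (5) and replaces
$t$ by $t\cc C$. The rank drops in each round, so after finitely many
rounds $t\in R_0$.
\end{proof}

\begin{pro}\label{strategy}
If $W$ is a comeager subset of $Z$, then Player I has a strategy
$\sigma$ on $Y$ with the following property: for every $\sigma$-play
$(B_n)$ there is $z\in W$ such that $C_n(z)\subset B_n$ for all $n$.
\end{pro}

\begin{proof}
Choose open dense sets $O_k\subset Z$, $k\geq 0$, with
$\bigcap_kO_k\subset W$. Player I plays in stages, each of finitely
many rounds. At the beginning of stage $k$ he has a finite decreasing
sequence $\varrho_k$ of conditions such that:
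\begin{itemize}
\item[(6)] If $s$ is the stem of the last term of $\varrho_k$, then
exactly $|s|$ rounds have been played and $s(n)\subset B_n$ for all
$n<|s|$.
\end{itemize}
He takes for $\varrho_0$ a single condition with empty stem.

Let $p$ be the last term of $\varrho_k$. Let $D$ be the set of last
terms of all proper extensions $\varrho$ of $\varrho_k$ with
$[\varrho]\subset O_k$. If $q<p$, then $[\varrho_k\cc q]$ meets $O_k$.
Hence $[\varrho]\subset O_k$ for some proper extension $\varrho$ of
$\varrho_k\cc q$, and the last term of $\varrho$ is a member of $D$
smaller than $q$. So Lemma~\ref{rank} applies to $p$ and $D$. Player I
follows that lemma until he reaches the stem of some $r\in D$. Then he
chooses an extension $\varrho_{k+1}$ of $\varrho_k$ with last term $r$
and $[\varrho_{k+1}]\subset O_k$. Condition (6) is preserved.

Each stage takes at least one round, so this defines a strategy. The
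union $z$ of the sequences $\varrho_k$ belongs to every $O_k$, and
$C_n(z)\subset B_n$ for all $n$ by (6).
\end{proof}

We finish the section by translating the recurrence game into the
language of clubs. The pattern of the proof is that of
\cite[Theorem 1.6]{dkz}. Recall that the intersection of two clubs is a
club, and that the countable sets closed under countably many given
finitary operations form a club.

\begin{pro}\label{club}
Let $\B$ be a $\pi$-base for $Y$. Player I has a winning strategy in
the recurrence game on every non-empty open subspace of $Y$ if and only
if $Y_\PP$ is Baire for club many countable $\PP\subset\B$.
\end{pro}

\begin{proof}
For club many $\PP$, the family $\PP$ is non-empty and each non-empty
intersection of finitely many of its members contains a member of
$\PP$. Such a $\PP$ is a $\pi$-base for $Y_\PP$. Only families with
this property are considered below.

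Suppose that for each $U\in\B$ Player I has a winning strategy
$\sigma_U$ on $U$. We may assume that it takes values in $\B$. For club
many $\PP$ we have $\sigma_U(B_0,\dots,B_{n-1})\in\PP$ whenever
$U,B_0,\dots,B_{n-1}\in\PP$ and all $B_i\subset U$. Fix such a $\PP$,
a set $U\in\PP$, and open dense subsets $O_0\supset O_1\supset\dots$ of
$Y_\PP$. There is a $\sigma_U$-play with $B_n\in\PP$ and
$B_n\subset O_n$ for all $n$. Indeed, if the previous answers belong to
$\PP$, then so does the move $A_n$ of Player I. Thus $A_n\cap O_n$ is
non-empty and open in $Y_\PP$, and it contains some $B_n\in\PP$. A
point lying in infinitely many $B_n$ belongs to $U\cap\bigcap_nO_n$.
Hence $Y_\PP$ is Baire.

Conversely, let $\C$ be a club such that $Y_\PP$ is Baire for all
$\PP\in\C$. Given a non-empty open $V\subset Y$, choose $U\in\B$ with
$U\subset V$, and $\PP_0\in\C$ with $U\in\PP_0$. After the answer
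$B_n$, Player I chooses $B_n'\in\B$ with $B_n'\subset B_n$, and
$\PP_{n+1}\in\C$ containing $\PP_n\cup\{B_n'\}$. He plays only subsets
of $U$. By the usual bookkeeping he arranges that every member of
$\PP=\bigcup_n\PP_n$ contained in $U$ is played infinitely often.

We have $\PP\in\C$, so $U$ is a non-empty open subset of the Baire
space $Y_\PP$. In this space each set $\bigcup_{n\geq k}B_n'$ is open.
It is also dense in $U$, since it meets every member of $\PP$ contained
in $U$. Therefore these sets have a common point, and this point
belongs to infinitely many $B_n$.
\end{proof}

\section{Proof of Theorems 1.1 - 1.2 and Corollaries 1.3 - 1.5}

{\em Proof of Theorem $\ref{main}$.} The implication
$(i)\Rightarrow(ii)$ is trivial. Proposition~\ref{club} gives
$(iii)\Leftrightarrow(iv)$, for each choice of the $\pi$-base.

$(ii)\Rightarrow(iii)$ Let $V\subset Y$ be non-empty and open, and let
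$\B$ be a $\pi$-base for $V$ with $|\B|\leq\pi w(Y)$. We apply the
construction of Section 2 to the space $V$. Put $Z=Z(\B)$ and
$$L=\{z\in Z:\mbox{no point of $V$ belongs to $C_n(z)$ for infinitely
many $n$}\}.$$
If $L$ is meager, then the strategy given by
Proposition~\ref{strategy} for $W=Z\setminus L$ wins the recurrence
game on $V$. So suppose that $L$ is not meager.

Let $\mathcal V$ be a maximal disjoint family of non-empty open subsets
of $Z$ each of which meets $L$ in a meager set, and put
$O=Z\setminus\overline{\bigcup\mathcal V}$. A union of nowhere dense
sets lying in pairwise disjoint open sets is nowhere dense. Hence
$L\cap\bigcup\mathcal V$ is meager, and so is $L\setminus O$. In
particular, $O\neq\varnothing$. By maximality, $L$ meets every
non-empty open subset of $O$ in a non-meager set. Thus $X=L\cap O$ is
dense in $O$. It is also a Baire space, because its relatively meager
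subsets are meager in $Z$.

The space $X$ is metrizable of weight at most $2^{\pi w(Y)}$. By
$(ii)$, the product $X\times Y$ is Baire, and so is its open subspace
$X\times V$. Since $X\times V$ is dense in the open set $O\times V$,
Lemma~\ref{dense} shows that the sets $H_k\cap(X\times V)$ are open and
dense in $X\times V$. So they have a common point $(z,y)$. Then
$y\in C_n(z)$ for infinitely many $n$, which contradicts $z\in L$.

$(iii)\Rightarrow(i)$ Let $X$ be Baire, let
$G_0\supset G_1\supset\dots$ be open and dense in $X\times Y$, and let
$U\times V$ be a non-empty open rectangle. Take a winning strategy
$\sigma$ in the recurrence game on $V$. Apply Lemma~\ref{refine} to
$\sigma$ and the sets $G_n\cap(X\times V)$. Since $X$ is Baire, we
obtain $x\in U$ and a $\sigma$-play $(B_n)$ with
$\{x\}\times B_n\subset G_n$ for all $n$. Some $y\in V$ belongs to
infinitely many $B_n$. As the sets $G_n$ decrease,
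$(x,y)\in(U\times V)\cap\bigcap_nG_n$. \hfill$\Box$

\medskip
{\em Proof of Theorem $\ref{ku}$.} For $(i)\Rightarrow(ii)$, let
$E\subset X\times Y$ be nowhere dense. Apply Lemma~\ref{refine} to a
winning strategy in the open-open game, with all $G_n$ equal to the
complement of $\overline E$. For comeager many $x$ the section $E_x$
misses an open dense set $\bigcup_nB_n$. The implication
$(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i)$ Take a $\pi$-base $\B$ with $|\B|\leq\pi w(Y)$,
and let $Z=Z(\B)$. By Lemma~\ref{dense}, the set
$E=(Z\times Y)\setminus H_0$ is nowhere dense. Its sections are
$E_z=Y\setminus\bigcup_nC_n(z)$. So, by $(iii)$, the set
$$W=\Big\{z\in Z:\bigcup_nC_n(z)\mbox{ is dense in }Y\Big\}$$
is comeager. The strategy given by Proposition~\ref{strategy} for this
$W$ wins the open-open game.

Finally, every uK-U$^*$ space is uK-U, since a meager set is a
countable union of nowhere dense sets. Conversely, let $Y$ be Baire and
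uK-U, and let $E\subset X\times Y$ be nowhere dense. For comeager many
$x$ the closed set $(\overline E)_x$ is meager in $Y$, and hence
nowhere dense. So $Y$ is uK-U$^*$. \hfill$\Box$

\medskip
Theorem~\ref{ku} also describes the uK-U spaces which are not Baire.
Let $Y_b$ be the complement of the closure of the union of all meager
open subsets of $Y$. By the Banach category theorem \cite{o2},
$Y\setminus Y_b$ is meager, and the open subspace $Y_b$ is Baire. So
$Y$ is uK-U if and only if $Y_b$ is empty or uK-U, that is, empty or
$\mathrm I$-favorable.

In the remaining proofs, a {\em suitable model} is a countable
elementary submodel $M$ of $H(\theta)$, where $\theta$ is a fixed
sufficiently large regular cardinal, which contains the objects under
discussion. We use the following standard facts, see \cite{d}. Every
countable member of $M$ is a subset of $M$. If a club $\C$ on $S$
belongs to $M$, then $S\cap M\in\C$. Club many countable subsets of $S$
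have the form $S\cap M$ with $M$ suitable. In particular, condition
$(iv)$ of Theorem~\ref{main} holds if $Y_{\B\cap M}$ is Baire for all
suitable $M$.

\medskip
{\em Proof of Corollary $\ref{prod}$.} Let $Y=\prod_{s\in S}Y_s$, where
all $Y_s$ are productively Baire. Adding one-point factors, we may
assume that $S$ is infinite. Let $\B_s$ be the family of all non-empty
open subsets of $Y_s$, and let $\C_s$ be a club on $\B_s$ given by
Theorem~\ref{main}$(iv)$. Let $\B$ consist of the boxes
$\prod_sU_s$, $U_s\in\B_s$, whose support $\{s:U_s\neq Y_s\}$ is finite
or, in the second case, countable. Fix a suitable model $M$ containing
$\B$ and the indexed families $(Y_s)$ and $(\C_s)$. We have to show
that $Y_\PP$ is Baire, where $\PP=\B\cap M$.

Enumerate $S\cap M$ without repetitions as $\{s_n:n\geq0\}$. Let $K_n$
be the set $Y_{s_n}$ with the topology generated by $\B_{s_n}\cap M$.
This space is Baire because $\C_{s_n}\in M$. The support of a box from
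$\PP$ is contained in $S\cap M$, and its side at $s_n$ belongs to
$\B_{s_n}\cap M$. So we may ignore the coordinates outside $M$ and
regard $\PP$ as a family of boxes in the set $\prod_nK_n$.

The family $\PP$ is closed under non-empty finite intersections, and
under replacing the $n$-th side of a box by any member of
$\B_{s_n}\cap M$. Hence the projections of its members form a countable
base for a topology on the set $\prod_{n\geq k}K_n$. Denote the
resulting space by $T_k$. For the same reason, $T_k$ is the topological
product $K_k\times T_{k+1}$. It suffices to prove that $T_0$ is Baire.

Let $O_0,O_1,\dots$ be open and dense in $T_0$, and let $W_0\in\PP$.
Following the idea of Oxtoby's product theorem \cite{o1}, we construct
points $y_k\in K_k$ and boxes $W_k\in\PP$ such that for every $k$:
\begin{itemize}
\item[(7)] $y_n$ belongs to the $n$-th side of $W_k$ for all $n<k$;
\item[(8)] For every $j$, the open set
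$\{t\in T_k:(y_0,\dots,y_{k-1},t)\in O_j\}$ is dense in $T_k$;
\item[(9)] $W_{k+1}\subset W_k\cap O_k$.
\end{itemize}
Suppose that $y_0,\dots,y_{k-1}$ and $W_k$ satisfy (7) and (8). Then
$W_k\cap O_k$ contains a point whose first coordinates are
$y_0,\dots,y_{k-1}$. Choose $W_{k+1}\in\PP$ containing this point and
satisfying (9). Since $T_{k+1}$ is second countable, the classical
Kuratowski--Ulam theorem applies to $K_k\times T_{k+1}$. It shows that
comeager many $y_k\in K_k$ satisfy (8) with $k+1$ in place of $k$. As
$K_k$ is Baire, we can choose such a $y_k$ in the $k$-th side of
$W_{k+1}$. This completes the inductive step.

The boxes $W_k$ decrease, so by (7) the point $(y_0,y_1,\dots)$ lies in
all of them. By (9), it belongs to $W_0\cap\bigcap_kO_k$. \hfill$\Box$

\medskip
{\em Proof of Corollary $\ref{spec}$.} Let $Y$ be an almost limit of
any $\sigma$-spectrum $\{Y_\alpha,p^\beta_\alpha,A\}$. Fix a countable
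base $\mathcal V_\alpha$ for each $Y_\alpha$. The sets
$Y\cap p_\alpha^{-1}(V)$, where $\alpha\in A$ and
$V\in\mathcal V_\alpha$, form a base $\B$ for $Y$. If $M$ is a suitable
model, then $A\cap M$ is countable and directed, so it has a supremum
$\beta$ in $A$.

\smallskip\noindent
{\em Claim $3$. $Y_{\B\cap M}$ is Baire if and only if $Y_\beta$ is
Baire.}
\smallskip

By elementarity, $\B\cap M$ consists of the sets
$Y\cap p_\alpha^{-1}(V)$ with $\alpha\in A\cap M$ and
$V\in\mathcal V_\alpha$. By the definition of a $\sigma$-spectrum, the
corresponding sets $(p^\beta_\alpha)^{-1}(V)$ form a base for
$Y_\beta$. So the open sets of $Y_{\B\cap M}$ are exactly the preimages
of the open sets of $Y_\beta$ under the surjection $p_\beta|Y$. This
proves the claim.

\smallskip
The implication $(iii)\Rightarrow(i)$ follows from Claim 3 and
Theorem~\ref{main}. For $(i)\Rightarrow(ii)$, note that $Y$ is an
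almost limit of the $\sigma$-spectrum of all $\pi_C(Y)$, where
$C\subset\Gamma$ is countable. For this spectrum $\beta=\Gamma\cap M$.
If $M$ contains a club given by Theorem~\ref{main}$(iv)$, then
$\pi_{\Gamma\cap M}(Y)$ is Baire by Claim 3. For
$(ii)\Rightarrow(iii)$, embed $Y$ in a cube and restrict the same
spectrum to the club from $(ii)$. \hfill$\Box$

\medskip
{\em Proof of Corollary $\ref{metr}$.} Fix a metric and a
point-countable base $\B$ for $Y$. For a non-empty closed separable
$F\subset Y$, the family
$$\PP(F)=\{B\in\B:B\cap F\neq\varnothing\}$$
is countable. Call $F$ {\em full} if it meets every non-empty
intersection of finitely many members of $\PP(F)$.

\smallskip\noindent
{\em Claim $4$. A full set $F$ is Baire if and only if $Y_{\PP(F)}$ is
Baire.}
\smallskip

The set $F$ is dense in $Y_{\PP(F)}$ and inherits from it its original
topology. Since $F$ is closed in $Y$, we have
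$$F=\bigcap_{n\geq1}\bigcup\{B\in\PP(F):\operatorname{diam}B<1/n\},$$
so $F$ is a $G_\delta$-set in $Y_{\PP(F)}$. A dense $G_\delta$-subspace
of a space is Baire if and only if the whole space is. This proves the
claim.

\smallskip
For a suitable model $M$, put $F_M=\overline{Y\cap M}$. Every non-empty
subset of $Y$ belonging to $M$ meets $Y\cap M$. If $B\in\B$ meets
$F_M$, then it contains some $y\in Y\cap M$. It then belongs to the
countable family $\{B'\in\B:y\in B'\}\in M$, and hence to $M$.
Therefore $\PP(F_M)=\B\cap M$ and $F_M$ is full.

Suppose that $Y$ is productively Baire, and let $\C$ be a club on $\B$
given by Theorem~\ref{main}$(iv)$. Let $\F$ consist of all full sets
$F$ with $\PP(F)\in\C$. These sets are Baire by Claim 4. We have
$F_M\in\F$ whenever $\C\in M$, so every countable subset of $Y$ lies in
a member of $\F$. If $(F_n)$ is an increasing sequence in $\F$ and
$F=\overline{\bigcup_nF_n}$, then $\PP(F)=\bigcup_n\PP(F_n)\in\C$ and
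$F$ is full. Thus $\F$ is rich.

Conversely, let $\F$ be a rich family of Baire subspaces, and let $M$
be a suitable model containing $\F$. The family $\F\cap M$ is countable
and directed, and it covers $Y\cap M$. Each of its members has a
countable dense subset in $M$, and so is contained in $F_M$. Hence
$F_M=\overline{\bigcup(\F\cap M)}\in\F$. By Claim 4, $Y_{\B\cap M}$ is
Baire, and Theorem~\ref{main} shows that $Y$ is productively Baire.
\hfill$\Box$

\end{document}
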